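\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Arc-Disjoint Hamiltonian Cycles in Tournaments: Thomassen's Conjecture for Large Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Thomassen from 1982 states that every $3$-strong tournament has two arc-disjoint Hamiltonian cycles. We prove it for all tournaments whose indegrees and outdegrees are at least an absolute constant, namely $10^8$. The connectivity $3$ is best possible, however large the degrees are.
\end{abstract}

\section{Introduction}
By a theorem of Camion \cite{C} from 1959, strong connectivity suffices for a tournament to have one Hamiltonian cycle. In 1982, Thomassen \cite{T} conjectured that for every $k$ there is a least integer $f(k)$ such that every $f(k)$-strong tournament has $k$ arc-disjoint Hamiltonian cycles. He observed that $f(2)>2$ and conjectured that $f(2)=3$; see also \cite[Conjecture 2.8]{M}. For large regular tournaments much more is true, since K\"uhn and Osthus \cite{KO} decomposed them into Hamiltonian cycles. In general, even the existence of $f(2)$ was unknown until K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP} showed that $f(k)=O(k^2\log^2k)$. Then Pokrovskiy \cite{P} obtained $f(k)=O(k^2)$, and recently Zhou and Gao \cite{ZG} extended this to digraphs of bounded independence number. These results need very high connectivity even for two cycles: the explicit bounds stated in \cite{KLOP,ZG} exceed $10^{15}$.

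In this paper, we reach the conjectured connectivity under a degree condition that does not depend on the order: every $3$-strong tournament whose indegrees and outdegrees are at least $10^8$ has two arc-disjoint Hamiltonian cycles. A degree condition of this kind was used by Bang-Jensen and Yeo \cite{BY} for packing strong spanning subdigraphs. We do not prove the whole conjecture. It remains open for tournaments having a vertex of indegree or outdegree less than $10^8$.

Two ideas come from earlier work. Joining paths through small dominating sets, built around the vertices of extreme degree, is due to K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP}. Pokrovskiy \cite{P} used paths of length at most three obtained by comparing degrees. The main new step is Lemma \ref{three}, which builds both cycles from only three disjoint paths, over which we have no control.

A \textit{tournament} is a digraph with exactly one arc between any two vertices. It is \textit{$k$-strong} if it has more than $k$ vertices and stays strongly connected when fewer than $k$ of them are deleted. If $xy$ is an arc, we say that $x$ \textit{dominates} $y$ and write $x\to y$. For two sets, $X\to Y$ means that each vertex of $X$ dominates each vertex of $Y$. We use $N^+(x)$, $N^-(x)$, $d^+(x)$ and $d^-(x)$ for neighborhoods and degrees, and $\delta^0(T)$ for the least of all indegrees and outdegrees of $T$. The subtournament on a set $X$ is $T(X)$. The \textit{dual} of a statement is obtained by reversing all arcs.

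All paths and cycles are directed, and a path may be empty. The first vertex of a path is its \textit{origin} and the last is its \textit{end}. Paths are concatenated by juxtaposition, and we often identify a path with its vertex set. A \textit{chord} of a path $x_1\dots x_k$ is an arc $x_ix_j$ with $j\geq i+2$.

\section{Preliminary study}
We need only two classical theorems, due to R\'edei \cite{R} and Menger \cite{Me}.

\begin{theorem}\label{classical}
\begin{itemize}
\item[(i)] Every tournament has a Hamiltonian path.
\item[(ii)] If $A$ and $B$ are disjoint sets of at least $k$ vertices in a $k$-strong tournament, then there are $k$ disjoint paths from $A$ to $B$.
\end{itemize}
\end{theorem}

\begin{remark}\label{insert}
Let $v$ be adjacent to all the terms of a sequence $h_1\dots h_k$. If $h_i\to v\to h_j$ with $i<j$, then $h_l\to v\to h_{l+1}$ for some $l$ with $i\leq l<j$. Putting $v$ at such a place is called \emph{inserting} $v$. Moreover, if every vertex of a tournament has a path to $x$, then some Hamiltonian path ends at $x$.
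\end{remark}
\begin{proof}
The first statement is clear. For the second, start from $x$ and add the vertices by increasing distance to $x$, each just before its first outneighbor on the current path.
\end{proof}

\begin{remark}\label{count}
In a tournament of order $s$, at least $s/2-1$ vertices have outdegree greater than $s/4$. The same holds for indegrees.
\end{remark}
\begin{proof}
The other vertices induce a tournament of maximum outdegree at most $s/4$, so there are at most $s/2+1$ of them.
\end{proof}

We first treat an idealized situation, in which the ends of three paths dominate everything and their origins are dominated by everything.

\begin{definition}\label{frame}
Let $P_1,P_2,P_3$ be disjoint paths in a tournament $G$, any of these being possibly empty. The digraph $G^*$ is obtained from $G$ by adding six \emph{terminals} $\alpha_1,\alpha_2,\alpha_3,\omega_1,\omega_2,\omega_3$, the arcs that make each $\omega_iP_i\alpha_i$ a path, and all the arcs $\alpha_iv$, $v\omega_j$ and $\alpha_i\omega_j$, where $v\in V(G)$ and $1\leq i,j\leq 3$.

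A \emph{good pair} consists of two arc-disjoint cycles $C_1,C_2$ of $G^*$, of length at least two, such that:
\begin{itemize}
\item each cycle contains $V(G)$ and at least one $\omega_j$;
\item each terminal lies on exactly one of the cycles;
\item $\alpha_1\in C_1$ and $\alpha_2,\alpha_3\in C_2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{three}
The digraph $G^*$ always has a good pair.
\end{lemma}
\begin{proof}
We use induction on $|G|$. Each $\omega_j$ has one outneighbor and each $\alpha_i$ has one inneighbor. So any three disjoint paths of $G^*$ from the $\omega_j$ to the $\alpha_i$ define the same digraph $G^*$, after renumbering the $\omega_j$. We may therefore suppose that $|P_1|+|P_2|+|P_3|$ is minimum. Then no $P_i$ has a chord. By exchanging final segments, we also have:
\begin{itemize}
\item[(E)] If $a$ precedes $a'$ on $P_2$, $b$ precedes $b'$ on $P_3$, $a\to b'$ and $b\to a'$, then $aa'$ is an arc of $P_2$ and $bb'$ is an arc of $P_3$.
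\end{itemize}
A vertex of $G$ is \textit{free} if it lies on no $P_i$. A \textit{chain} is a sequence $H$ of distinct vertices satisfying the following conditions.
\begin{itemize}
\item[(C1)] The terms of $H$ are the vertices of a final segment of $P_2$ and of a final segment of $P_3$, both possibly empty.
\item[(C2)] Two consecutive terms $c,c'$ are joined either by an arc $cc'$ that belongs to neither $P_2$ nor $P_3$, or by a specified path $cgc'$ with $g$ free. These vertices $g$, called \textit{bridges}, are distinct.
\item[(C3)] If an arc $ab$ of $P_2$ or $P_3$ is \textit{inverted}, meaning that $a$ precedes $b$ in $H$, then $a$ or an earlier vertex of its path dominates a term of $H$ lying on the other path.
\end{itemize}
Among all minimum triples $P_1,P_2,P_3$ and their chains, choose $H$ with the most terms. Insertions into $H$ are made in the sequence $\alpha_1H\omega_1$. An insertion discards the bridge at that place, if there is one.

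\medskip\noindent
\textbf{Case 1}: $H$ contains all the vertices of $P_2$ and $P_3$. This includes the case of empty $G$. Put in the bridges and insert the remaining free vertices. We obtain a Hamiltonian path $R$ of $G-P_1$ that uses no arc of $P_2$ or $P_3$. Color each of $P_1$ and $R$ alternately with two colors, and remove $P_2\cup P_3$ from both color classes. Let $Q$ and $Q'$ be Hamiltonian paths of the resulting sets. Then
\[
C_1=\omega_1P_1\alpha_1R\,\omega_1,\qquad
C_2=\omega_2P_2\alpha_2Q\,\omega_3P_3\alpha_3Q'\omega_2
\]
form a good pair.

\medskip\noindent
\textbf{Case 2}: Some vertex of $P_2\cup P_3$ is outside $H$. For each $i\in\{2,3\}$ with $P_i\not\subseteq H$, let $z_i$ be the last vertex of $P_i$ outside $H$, and let $x_i$ be its successor on $P_i\alpha_i$.

We can insert $z_i$ into $\alpha_1H\omega_1$. Any insertion other than just before $x_i$ would give a longer chain. Indeed, (C1) and (C2) are clear. If $z_ix_i$ becomes inverted, the term following $z_i$ lies on the other path, as $P_i$ has no chord, so (C3) holds. Hence $x_i\in H$, and $z_i$ has exactly one place of insertion. It follows that
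\begin{equation}\label{block}
\text{the inneighbors of $z_i$ in $H$ are exactly the terms before $x_i$.}
\end{equation}
By symmetry, suppose that $z_2$ exists, and that $x_2$ precedes $x_3$ in $H$ if $z_3$ exists. Set
\[
z=z_2,\qquad x=x_2,\qquad H=IxJ,\qquad P_2=P_2'\,z\,x\,P_2''.
\]
We have $I\to z\to J$. Since $P_2$ has no chord, $P_2''\subseteq I$, and so $J\subseteq P_3$. We establish four properties.

\begin{itemize}
\item[(a)] \textit{$x\to J$.}

Otherwise, replace $x$ by $z$ in $H$, and insert $x$ somewhere after one of its inneighbors in $J$. No arc of $P_2$ or $P_3$ is used. The only new inverted arc is $zx$, and it satisfies (C3) since $z\to J$. This gives a longer chain, a contradiction.

\item[(b)] \textit{$P_3=P_3'P_3''$, where $P_3''$ consists of the vertices of $P_3$ in $I$.}

Otherwise, by (C1), $P_3$ has an arc $ab$ with $a\in I$ and $b\in J$. By (C3), there is an arc from $a$, or from an earlier vertex of $P_3$, to $xP_2''$. Since $z\to b$, (E) shows that $ax$ is the only possible such arc. Thus $a\to x$ and, by (C3) again, no arc of $P_3$ before $ab$ is inverted.

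Replace the arcs $zx,ab$ of our paths by $zb,ax$. The new triple is still minimum. With respect to it, $IzxJ$ satisfies (C1) and (C2). Every inverted arc starts at or after $z$ or $a$ on its new path. As $z\to x$ and $a\to b$, (C3) holds too. So $IzxJ$ is a longer chain, a contradiction.

\item[(c)] \textit{$\{x,z\}\to P_3'$.}

Only the vertices of $P_3$ outside $H$ remain to be considered. So suppose that $z_3$ exists; then $x_3\in J$ and $z\to x_3$. By (E), no vertex before $z_3$ on $P_3$ dominates $x$, and $x\to z_3$ by \eqref{block}. Hence $x\to P_3'$.

Suppose that a vertex of $P_3-H$ dominates $z$. Let $w_k$ be the last one on $P_3$, and let $w_k\dots w_1w_0$ be the subpath of $P_3$ ending with $w_1=z_3$ and $w_0=x_3$. Then $z\to w_j$ for $j<k$, and $w_{j-2}\to w_j$ for $j\geq2$. Modify $H$ as follows.
\begin{enumerate}
\item If $k$ is odd, replace $w_0$ by $w_1$, which is possible by \eqref{block}.
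\item For $2\leq j\leq k$ with $j\equiv k\pmod 2$, in increasing order, insert $w_j$ somewhere after $w_{j-2}$.
\item Insert $z$ somewhere after $w_k$.
\item Insert each $w_j$ with $j\not\equiv k\pmod 2$ somewhere after $z$.
\end{enumerate}
In the new sequence, $z$ lies between $w_j$ and $w_{j-1}$ for $1\leq j\leq k$, and $x$ precedes $z$. If $w_0$ has a successor on $P_3$, this successor dominates $w_1$. By \eqref{block} it preceded $w_0$ in $H$, and it still does. So no arc of $P_2$ or $P_3$ is used. The new inverted arcs are among the $w_jw_{j-1}$, and they satisfy (C3) since $w_k\to z$. Again we have a longer chain, a contradiction.

\item[(d)] \textit{Let $g$ be a free vertex that is not a bridge of $Ix$. Then $g\to x$ or $\{x,z\}\to g$.}

Otherwise $x\to g\to z$. If $g$ is not a bridge, then $IxzJ$ is a longer chain, with $g$ as the bridge between $x$ and $z$. If $g$ is the bridge between consecutive terms $c,c'$ of $xJ$, put $z$ between them and use $cgzc'$. This also gives a longer chain.
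\end{itemize}

Put the bridges into $Ix$, and insert all the other free inneighbors of $x$ into the resulting path from $\alpha_1$ to $x$. We obtain a path $\alpha_1R$ ending at $x$ that uses no arc of $P_2$ or $P_3$. Write $P_1=P_1'P_1''$, where $P_1'$ is the longest initial segment dominated by both $x$ and $z$. Let $O$ consist of $P_1'\cup P_2'\cup P_3'$ and the free vertices outside $R$. Then $O$, $P_1''$, $R$ and $\{z\}$ partition $V(G)$. By (c), (d) and the absence of chords in $P_2$,
\begin{equation}\label{sources}
x\to O\quad\text{and}\quad z\to O\setminus\{p\},
\end{equation}
where $p$ is the end of $P_2'$, if it exists.

We divide the vertices of $P_1''$ and the free vertices of $R$ into two classes $N_1$ and $N_2$. The vertices of $P_1''$ alternate between the classes, its origin being in $N_1$. The free vertices of $R$ form maximal subpaths, each containing at most one bridge, and we alternate along each of them. In the subpath just before $x$, if there is one, we put the last vertex in $N_2$. In any other subpath we put the bridge, if there is one, in $N_2$. Thus no arc of $P_1$ or $R$ has both ends in $N_1\cup\{x,z\}$, and none joins $N_2$ to $N_2\cup O$, in either direction.

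Every free vertex of $N_1$ dominates $x$. The origin of $P_1''$ dominates $x$ or $z$, and it is dominated by the other vertices of $N_1\cap P_1''$, since $P_1$ has no chord. Also $z\to x$. By Remark \ref{insert}, $G(N_1\cup\{x,z\})$ has a Hamiltonian path $Q$ ending at $x$.

Apply the induction hypothesis to $G(O)$, with $P_3'$ in the role of the first path. Denote the terminals at the two ends of $P_i'$ by $\omega_i$ and $\beta_i$. We get a good pair $D,D'$ with $\beta_3\in D$ and $\beta_1,\beta_2\in D'$.

Form $C_1$ from $D'$ by replacing $\beta_1$ by the path $P_1''\alpha_1R$, and $\beta_2$ by $z$. The successor of $\beta_2$ on $D'$ is not $p$, because $p$ is its predecessor and $D'$ also contains $\beta_1$. So, by \eqref{sources}, $C_1$ is a cycle of $G^*$. It contains $V(G)$.

In $D$, replace $\beta_3$ by the path $P_3''\alpha_3QP_2''\alpha_2$. The resulting cycle contains $V(G)\setminus N_2$. Its subpath from $\alpha_2$ to the next $\omega_j$ has its interior in $O$. Insert the vertices of $N_2$ into this subpath one by one, and call the result $C_2$.

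It remains to check that $C_1$ and $C_2$ share no arc. They share no terminal, and no arc inside $O$. The other arcs of $C_1$ in $G$ are arcs of $P_1$ or $R$, or join $\{x,z\}$ to $O$. The other arcs of $C_2$ in $G$ are arcs of $P_3$ or $xP_2''$, or lie inside $N_1\cup\{x,z\}$, or join $N_2$ to $N_2\cup O$. These two families are disjoint, so $C_1,C_2$ is a good pair.
\end{proof}

In a real tournament, the terminals will be simulated by small sets of vertices. The following notion allows us to put these vertices on both cycles afterwards.

\begin{definition}
Two vertices $u,v$ of a tournament are \emph{$t$-partners} if each of $N^+(u)\cap N^-(v)$ and $N^+(v)\cap N^-(u)$ has at least $t$ vertices.
\end{definition}

\begin{lemma}\label{absorb}
Let $C_1,C_2$ be arc-disjoint cycles in a tournament. Let $u$ be a vertex on neither of them, and $v$ a vertex on at most one of them. Suppose that each of $N^+(u)\cap N^-(v)$ and $N^+(v)\cap N^-(u)$ has at least $10$ vertices on both cycles. Then there are two arc-disjoint cycles with vertex sets $V(C_1)\cup\{u,v\}$ and $V(C_2)\cup\{u,v\}$.
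\end{lemma}
\begin{proof}
By symmetry and duality, suppose that $v\notin C_1$ and $u\to v$. Let $A$ and $B$ be the sets of common vertices of the cycles that lie in $N^+(u)\cap N^-(v)$ and in $N^+(v)\cap N^-(u)$, respectively.

We first put both vertices on $C_2$ without using the arc $uv$. Insert $v$ into $C_2$ if it is not already there. If $u$ can be inserted into an arc whose head is not $v$, do so. Otherwise, $C_2$ read from $v$ consists of the outneighbors of $u$ followed by its inneighbors. The vertices of $A$ are among the former, and those of $B$ among the latter. So we can replace $v$ by $u$, and then insert $v$ into a subpath from $A$ to $B$ that avoids $u$. Keep the name $C_2$ for the new cycle. Each new arc is incident with $u$ or $v$, so $C_2$ is still arc-disjoint from $C_1$.

Call an arc $ab$ of $C_1$ \textit{available} if none of $au,av,ub,vb$ is an arc of $C_2$. All but at most four arcs of $C_1$ are available. If an available arc $ab$ satisfies $a\to u$ and $v\to b$, replace it by $auvb$, and we are done.

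Suppose that there is no such arc. At least six available arcs $aw$ have $w\in B$, and for each of them $u\to a$ and $w\to u$. So $C_1$ passes at least six times from $N^+(u)$ to $N^-(u)$, and as many times back. Hence $u$ can be inserted into at least two available arcs. Similarly, at least six available arcs $wb$ have $w\in B$, and for each of them $v\to w$ and $b\to v$. Hence $v$ can be inserted into at least two available arcs. Insert $u$ and $v$ into distinct ones.
\end{proof}

\section{Main result}
We begin with an example showing that no degree condition of our kind allows the connectivity to be lowered to $2$. Let $A$ and $A'$ be $k$-strong tournaments, $k\geq2$. Arrange $A,\{x\},\{y\},A'$ in this order, and direct all the arcs between these parts forward, except for two disjoint arcs from $A'$ to $A$. This tournament $T$ is $2$-strong and $\delta^0(T)\geq k$. Each of two arc-disjoint Hamiltonian cycles would use exactly one of the two backward arcs. But a Hamiltonian cycle that uses only one of them contains $xy$.

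\begin{theorem}\label{main}
Every $3$-strong tournament $T$ with $\delta^0(T)\geq10^8$ has two arc-disjoint Hamiltonian cycles.
\end{theorem}

The proof takes three lemmas, and its plan is as follows. We take three disjoint paths from the vertices of small outdegree to those of small indegree. At both ends of each path we attach a small set that behaves like a terminal. The vertices of these sets are set aside, as are the few vertices that the sets fail to serve, each with a partner. Lemma \ref{three} gives two cycles through all the other vertices, and Lemma \ref{absorb} completes them.

From now on, $T$ is as in Theorem \ref{main}. Enumerate its vertices as $v_1,\dots,v_n$ by non-decreasing indegree. Let $m$ be the least index with $d^-(v_m)\leq100m$; then $10^6\leq m\leq\lceil n/100\rceil$. Set
\[
d=100m,\qquad r=\lfloor m/2000\rfloor\geq500,
\]
\[
L=\{v_1,\dots,v_m\},\qquad X=\{v_j: j<0.9m\}.
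\]
By the choice of $m$,
\begin{equation}\label{degrees}
d^-(v_j)>100j\ \ (j<m),\qquad d^-(v)\leq d\ \ (v\in L),\qquad d^-(v)\geq0.9d\ \ (v\notin X).
\end{equation}
Primed symbols $m',d',r',L',X'$ denote the dual objects, defined from the outdegrees and the enumeration $v_n,\dots,v_1$. Clearly $L\cap L'=\emptyset$.

By Theorem \ref{classical}, there are three disjoint paths $P_1,P_2,P_3$ from $L'$ to $L$. This is our only use of connectivity. Choose them so that the set $Z$ of their vertices is as small as possible. Each $P_i$ meets $L$ only in its end. Set
\[
U=L\setminus(X\cup Z),\qquad B=\{v: v\text{ dominates at least half of }U\},
\]
and define $U',B'$ dually. We have $|U|\geq m/10-3\geq199r$. As no $P_i$ can be shortened, the following hold.
\begin{itemize}
\item[(Z1)] Only the last two vertices of each $P_i$ can dominate a vertex of $L\setminus Z$. In particular, $|B\cap Z|\leq6$.
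\item[(Z2)] If $T-Z$ has a path of length at most $2$ from $v$ to $U$, then only the last four vertices of each $P_i$ can dominate $v$. So $v$ has at most $12$ inneighbors in $Z$.
\end{itemize}

\begin{lemma}\label{partners}
Let $y=v_j$ and $1\leq t\leq j$. Suppose that $y\in X\setminus Z$, or that $y\in B\cup U$ and $t\leq r$. Then at least $20t$ vertices outside $Z$ are $20t$-partners of $y$.
\end{lemma}
\begin{proof}
Set $S=N^-(y)$ and $s=|S|$. We distinguish two cases.

\smallskip\noindent
\textbf{Case 1}: $|S\cap Z|>26t$ or $s>1.1d$. By (Z1) and \eqref{degrees}, $y\notin L\setminus Z$. Hence $y\in B$ and $t\leq r$. The set $W=U\cap N^+(y)$ has at least $99r$ vertices. Each $u\in W$ dominates at least $20t$ vertices of $S$: this follows from (Z1) if $|S\cap Z|>26t$, and from $d^-(u)\leq d$ if $s>1.1d$. By Remark \ref{count}, at least $20r$ vertices of $W$ have more than $20r$ inneighbors in $W$. These are the required partners.

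\smallskip\noindent
\textbf{Case 2}: $|S\cap Z|\leq26t$ and $s\leq1.1d$. Let $W$ be the set of vertices of $S\setminus Z$ with more than $s/4$ outneighbors in $S$. By Remark \ref{count}, $|W|\geq s/2-1-26t$. Each $u\in W$ satisfies
\[
|N^+(u)\cap N^-(y)|>s/4,\qquad |N^+(y)\cap N^-(u)|\geq d^-(u)-3s/4.
\]
If $y\in X$, then $s>100j$. At least $23j$ vertices of $W$ come after $y$ in the enumeration. They have indegree at least $s$, so they are $25j$-partners of $y$. If $y\notin X$, then $t\leq r$ and $s\geq0.9d$. At least $0.4d$ vertices of $W$ lie outside $X$, and for them both sets above have size at least $0.9d-0.825d\geq20r$.
\end{proof}

\begin{lemma}\label{dominate}
Let $F$ be a set of at most $8r$ vertices and let $E=F\cup Z\cup X\cup X'$. There is a nonempty set $Y\subseteq(B\cup U)\setminus E$, with $|Y|\leq r/4$, such that every vertex outside $Y\cup(B\cap E)$ has an inneighbor in $Y$.
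\end{lemma}
\begin{proof}
Note that $U\setminus E=U\setminus F$. A vertex outside $B$ has at least $|U|/2-1-8r\geq|U|/3$ inneighbors in this set.

Start with $Y=\{u\}$, where $u\in U\setminus E$. Let $S$ be the set of vertices outside $Y\cup(B\cap E)$ with no inneighbor in $Y$. Initially $|S|\leq d^-(u)\leq d$. While $S\neq\emptyset$, we add one vertex to $Y$. If $|S\cap B|\geq|S|/2$, we add a vertex of maximum outdegree in $T(S\cap B)$. It is outside $E$, and it removes at least a quarter of $S$. Otherwise, by averaging, some vertex of $U\setminus E$ dominates at least a third of $S\setminus B$, and we add it.

Each step multiplies $|S|$ by at most $5/6$, so finally $|Y|\leq6\ln d+2$. This is at most $r/4$, because $d<2\cdot10^5(r+1)$ and $r\geq500$.
\end{proof}

\begin{lemma}\label{link}
Let $u$ be the end of some $P_i$, let $y\in(B\cup U)\setminus(X\cup Z)$, and let $F$ be a set of at most $8r$ vertices. There is a path from $u$ to $y$ with at most two interior vertices, none of them in $F\cup Z$.
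\end{lemma}
\begin{proof}
Let $S=N^-(y)\setminus(F\cup Z\cup X)$. By \eqref{degrees} and (Z2),
\[
|S|\geq0.9d-8r-12-0.009d\geq0.89d.
\]
If $u$ dominates a vertex of $S$, we are done. Otherwise $S\subseteq N^-(u)$. Take $w\in S$ with at most $|S|/2$ inneighbors in $S$. It has at most $d-|S|/2\leq0.56d$ inneighbors in $N^-(u)$, and hence at least $0.34d$ in $N^+(u)$. By (Z2), at most $12$ of them lie in $Z$. So one of them, say $b$, is outside $F\cup Z$, and $ubwy$ is the required path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We proceed in three steps.

\medskip\noindent
\textbf{Step 1}: \textit{Setting vertices aside.} We build a list of disjoint pairs of vertices and a set $F$, both initially empty, in rounds $t=1,\dots,\max(m,m')$. A vertex that belongs to a listed pair is \textit{reserved}. To \textit{reserve} $y$ in round $t$ means to choose a $20t$-partner $y^*\notin F\cup Z$ of $y$, append $(y,y^*)$ to the list, and add both vertices to $F$. Round $t$ consists of the two operations below, followed by their duals.
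\begin{itemize}
\item[(a)] Suppose that $v_t$ is not yet reserved. Reserve it if $v_t\in X\setminus Z$, or if $t<r$ and $v_t\in B\cap Z$.
\item[(b)] If $t=r$, do the following.
\begin{enumerate}
\item Reserve each vertex of $B\cap(F\cup Z)$ that is not yet reserved.
\item For $i=1,2,3$ in turn, take a set $Y_i$ from Lemma \ref{dominate}, add it to $F$, and reserve each of its vertices. Let $A_i$ be a Hamiltonian path of $T(Y_i)$.
\item For $i=1,2,3$ in turn, join the end of $P_i$ to the origin of $A_i$ by a path from Lemma \ref{link}, called a \textit{link}, and add its interior to $F$.
\end{enumerate}
\end{itemize}
The dual of (b), in round $r'$, gives sets $Y_i'$ with Hamiltonian paths $A_i'$, and links from the end of $A_i'$ to the origin of $P_i$.

We check that all these choices are possible. Operation (a) adds at most two vertices to $F$. The first part of (b) concerns at most six vertices of $Z$ and six interior vertices of links. So (b) adds at most $24+3r/2+6\leq2r$ vertices to $F$. Counting the duals, $|F|\leq8t$ throughout round $t$. Hence Lemmas \ref{dominate} and \ref{link} apply in round $r$. Every vertex $v_j$ that we reserve in (b) lies in $B\cup U$ and has $j\geq r$. Indeed, the vertices of $B$ with smaller index have been reserved already, and the sets $Y_i$ avoid $X$. So Lemma \ref{partners} applies to every reservation, and one of the $20t$ partners that it provides lies outside $F$.

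Let $V_0$ be the set of vertices that are never reserved. It has at least $n-8\lceil n/100\rceil\geq3$ elements. When $Y_i$ is chosen, each vertex of the set $B\cap E$ of Lemma \ref{dominate} is either already reserved, or lies in $(X\cup X')\setminus Z$ and is reserved eventually. Together with the dual statement, this gives:
\begin{itemize}
\item[(Y1)] Every vertex of $V_0$ has an inneighbor in each $Y_i$ and an outneighbor in each $Y_j'$.
\end{itemize}
If $Y_i$ is chosen before $Y_j'$, then $Y_j'$ avoids both $Y_i$ and the set $E$ used for $Y_i$. So each vertex of $Y_j'$ has an inneighbor in $Y_i$. The other order is dual. Thus:
\begin{itemize}
\item[(Y2)] For all $i$ and $j$, there is an arc from $Y_i$ to $Y_j'$.
\end{itemize}

\medskip\noindent
\textbf{Step 2}: \textit{Two cycles through $V_0$.} Let $\widehat P_i$ be the path formed by $P_i$ and its two links. It runs from the end of $A_i'$ to the origin of $A_i$. The three paths $\widehat P_i$ are disjoint, and their interiors avoid the six disjoint sets $Y_j,Y_j'$. No chosen partner $y^*$ lies on these paths or in these sets.

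Let $Q_i$ be the sequence of vertices of $V_0$ along $\widehat P_i$. Form a tournament $G$ from $T(V_0)$ by reversing arcs between consecutive terms of the $Q_i$, where needed, so that each $Q_i$ is a path. Lemma \ref{three}, applied to $G$ and $Q_1,Q_2,Q_3$, gives a good pair. Identify $\omega_i$ with the origin of $\widehat P_i$ and $\alpha_i$ with its end. In both cycles, make the following replacements, which are possible by (Y1) and (Y2).
\begin{itemize}
\item An arc of $\omega_iQ_i\alpha_i$ becomes the corresponding subpath of $\widehat P_i$.
\item An arc $\alpha_iv$ with $v\in V_0$ becomes an initial segment of $A_i$ followed by $v$.
\item An arc $v\omega_j$ with $v\in V_0$ becomes $v$ followed by a final segment of $A_j'$.
\item An arc $\alpha_i\omega_j$ becomes an initial segment of $A_i$ followed by a final segment of $A_j'$.
\end{itemize}
In a good pair, each terminal and each arc occurs at most once. So each reserved vertex is now used at most once in total. We obtain two arc-disjoint cycles of $T$ that both contain $V_0$. For each listed pair $(y,y^*)$, the vertex $y$ lies on at most one of them, and $y^*$ lies on neither.

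\medskip\noindent
\textbf{Step 3}: \textit{Completing the cycles.} We treat the pairs from the last to the first. Suppose that we reach a pair $(y,y^*)$ listed in round $t$. Both cycles then contain every vertex outside this pair and the earlier ones, that is, all but at most $8t$ vertices. Since $y$ and $y^*$ are $20t$-partners and $20t-8t\geq10$, Lemma \ref{absorb} adds them to both cycles. It does not otherwise change the vertex sets of the cycles. When the list is exhausted, we have two arc-disjoint Hamiltonian cycles of $T$.
\end{proof}

Theorem \ref{main} and the example before it determine the exact threshold.

\begin{corollary}
For every $\delta\geq10^8$, the least $k$ such that every $k$-strong tournament $T$ with $\delta^0(T)\geq\delta$ has two arc-disjoint Hamiltonian cycles is $k=3$. Moreover, $f(2)\leq10^8$.
\end{corollary}
\begin{proof}
Only the last statement remains. It holds because a $k$-strong tournament $T$ has $\delta^0(T)\geq k$.
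\end{proof}

\end{document}
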